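\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\CC{{\cal C}}
\newcommand\HH{{\cal H}}
\newcommand\KK{{\cal K}}
\newcommand\UU{{\cal U}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\p{\partial}
\newcommand\db{\bar\partial}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\bff[1]{\medskip\noindent\underline{\bf #1}$^\circ$)}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{\bf Nijenhuis tensors and super-rigidity of\\
pseudoholomorphic curves in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branched covers of pseudoholomorphic curves of index zero in almost
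complex 4-manifolds. For genus at least two we find the exact amount of
Nijenhuis tensor that a curve needs in order to be super-rigid. It equals the
distance from the normal bundle to the nearest theta characteristic. Below this
threshold the double of a regular curve is approximated by simple curves. We
deduce that generic super-rigidity, which is known in dimensions at least six
and in genus at most one, fails in the remaining case.
\end{abstract}

\section*{Introduction}

Let $\CC$ be a closed pseudoholomorphic curve (PH-curve) in an almost complex
manifold $(M,J)$. Its infinitesimal deformations form the kernel of a real
linear Cauchy--Riemann operator $D$ on the normal bundle. A curve of index zero
is called {\em super-rigid\/} if the pull-back of $D$ to every branched cover of
$\CC$ is injective. The covers of such a curve are isolated from all other
curves, so they make a well-defined contribution to the Gromov--Witten
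invariants.

The question whether super-rigidity is a generic property goes back to Bryan and
Pandharipande \cite{BP}. Taubes \cite{T} treated the covers of tori in dimension
four, Gerig and Wendl \cite{GW} unbranched covers, and Eftekhary \cite{E} covers
of small degree in dimension six. Then Wendl \cite{W} proved that on a closed
symplectic manifold of dimension at least six all simple curves of index zero
are super-rigid for generic $J$; see also \cite{DW}. In dimension four he proved
the same for curves of genus $0$ and $1$. This leaves the case $\dim M=4$,
$g\ge2$, which to our knowledge has remained open. We show that here the answer
is negative in every genus.

Our starting point is Kruglikov's paper \cite{K}. There the normal bundle of a
PH-curve is viewed as an almost complex manifold, whose structure is a
holomorphic one corrected by the Nijenhuis tensor. Deformations of a torus are
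then governed by the equation $f_{\bar z}+b\bar f=0$, which also appears in
Moser's work \cite{Mo}, and an integration by parts shows that a suitable
Nijenhuis term $b$ excludes all of them. We ask how large $b$ must be to do this
for all covers of a curve of higher genus.

In section~1 we attach two numbers to a curve of index zero with normal bundle
$E$. One is the $L^2$-norm $\|b\|$ of the Nijenhuis term. The other is the
distance $\theta(E)$ in the Picard variety from $E$ to the set of theta
characteristics. Neither depends on a choice of metric.

In section~2 we prove that a super-rigid curve satisfies $\|b\|>\theta(E)$, and
that every value above $\theta(E)$ occurs (theorem~\ref{th:threshold}). The
proof replaces a two-valued solution of $Dy=0$ by its square. The square solves
a nonlinear equation on $\CC$ itself, in which the unknown branch points no
longer appear.

In section~3 we pass from the normal bundle to a neighborhood of the curve. If
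$\CC$ is regular and $\|b\|<\theta(E)$, then every neighborhood of $\CC$
contains a simple curve in the class $2[\CC]$ (theorem~\ref{th:double}). These
conditions are open in $J$, which gives the counterexamples
(theorem~\ref{th:main}). Super-rigidity of a given curve also holds on a
nonempty open set, so neither behaviour is generic.

Several ingredients are borrowed. Multisections of a positive {\em
holomorphic\/} line bundle are the classical spectral curves \cite{BNR}. For a
theta characteristic $E$, operators that are injective on all covers were found
by Lee and Parker \cite{LP}; our proposition~\ref{pr:van} extends their
vanishing argument and that of \cite{K}. Siebert and Tian \cite{ST} describe
pseudoholomorphic multisections by symmetric functions of the sheets. Absorbing
an antilinear term into an exponential factor is the similarity principle of
Bers and Vekua \cite{V}. What we add is the sharp threshold and the existence
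theorems below it.

\section{Normal operator of a pseudoholomorphic curve}

\subsection{Nijenhuis tensor as the antilinear part}

From now on $\dim M=4$, the structure $J$ is smooth, and curves are closed and
connected. The Nijenhuis tensor is
$$
N_J(\xi,v)=[J\xi,Jv]-J[J\xi,v]-J[\xi,Jv]-[\xi,v].
$$
Let $\CC\subset M$ be an embedded PH-curve of genus $g$, with complex structure
$j$, canonical bundle $K$ and normal bundle $E=TM|_\CC/T\CC$. Surfaces close to
$\CC$ are graphs of sections of $E$. Linearization of the condition that a graph
be $J$-invariant gives the {\em normal operator\/} \cite{HLS}
\begin{equation}\label{e:D}
(D\xi)(v)=\tfrac12\bigl(\nabla_v\xi+J\nabla_{jv}\xi+(\nabla_\xi J)jv\bigr)
\ \bmod T\CC,\qquad v\in T\CC,
\end{equation}
where $\nabla$ is any torsion-free connection. The complex linear part of $D$ is
an operator $\db$, which makes $E$ a holomorphic line bundle. We write
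$Dw=\db w+b\bar w$. In a holomorphic coordinate $z$ and a holomorphic frame this
reads
$$
Dw=(w_{\bar z}+\beta\bar w)\,d\bar z .
$$
The following fact is well known, cf.\ \cite[\S3.4]{K}.

\begin{prop}
The antilinear part of $D$ is $\xi\mapsto\frac14N_J(\xi,\cdot)\bmod T\CC$. Hence
$b$ vanishes exactly at the points where $\op{Im}N_J\subset T\CC$.
\end{prop}

\begin{proof}
Extend $\xi$ to a vector field. Formula (\ref{e:D}) says that
$D\xi=-\frac12J\,L_\xi J$, where $L$ is the Lie derivative. Since
$N_J(\xi,\cdot)=L_{J\xi}J-J\,L_\xi J$, we get
$\frac12(D\xi+JDJ\xi)=\frac14N_J(\xi,\cdot)$. The tensor $N_J$ is skew and
antilinear in each argument, so its image is spanned over ${\mathbb C}$ by its
value on one complex basis.
\end{proof}

If the frame is multiplied by a holomorphic function $u$, then $\beta$ is
multiplied by $\bar u/u$. So the number
$$
\|b\|^2=\int_\CC|\beta|^2\,dA,\qquad dA=\tfrac i2\,dz\wedge d\bar z,
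$$
is independent of all choices. For a scalar form $\alpha=\alpha_0\,d\bar z$ we
likewise put $\|\alpha\|^2=\int|\alpha_0|^2dA$.

\subsection{Branched covers}

The real index of $D$ is $2(\deg E+1-g)$. It vanishes when
$$
\deg E=\CC\cdot\CC=g-1.
$$
{\em In what follows we assume this equality and $g\ge2$.} The curve is called
{\em regular\/} if $D$ is invertible.

A {\em cover\/} is a nonconstant holomorphic map $\vp:\Sigma\to\CC$ from a
closed connected Riemann surface. It carries the operator
$\vp^*D\,y=\db y+(\vp^*b)\bar y$ on sections of $\vp^*E$.

\begin{dfn}[\cite{BP,W}]
The operator $D$, and the curve $\CC$, are {\em super-rigid\/} if
$\ker\vp^*D=0$ for every cover $\vp$.
\end{dfn}

\subsection{Distance to theta characteristics}

Let $\HH$ be the space of harmonic $(0,1)$-forms on $\CC$. For $\alpha\in\HH$
denote by $E_\alpha$ the bundle $E$ with the holomorphic structure $\db+\alpha$.
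Every holomorphic line bundle of degree $g-1$ is isomorphic to some $E_\alpha$.
Among them are the $4^g$ theta characteristics, i.e.\ the square roots of $K$.

\begin{dfn}
We put $\theta(E)=\min\{\|\alpha\|:\ \alpha\in\HH,\ E_\alpha^2\simeq K\}$.
\end{dfn}

There is another description of this number. The bundle $K\otimes E^{-2}$ has
degree zero, so it carries a unique flat unitary connection inducing its
holomorphic structure. Let $\chi\in H^1(\CC;\R/2\pi\Z)$ be its holonomy. For a
real 1-form $\tau$ we have $\|\tau^{0,1}\|^2=\frac14\int\tau\wedge*\tau$.
Therefore $4\theta(E)$ is the distance from $\chi$ to $0$ in the Hodge metric.
In particular $\theta(E)$ depends continuously on $j$ and on the operator $\db$.

We fix Hermitian metrics on $\CC$ and $E$, and a number $p>2$. They are used to
define Sobolev and H\"older norms.

\begin{lem}\label{lem:RR}
Let $0\le\rho<2\theta(E)$. For $\alpha\in\HH$ with $\|\alpha\|\le\rho$ the
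operator
$$
\db+\alpha:\ W^{1,p}(E^2)\to L^p(\Lambda^{0,1}\otimes E^2)
$$
has a bounded right inverse $Q_\alpha$ and a nonzero element $\sigma_\alpha$ in
its kernel. Both can be chosen to depend continuously on $\alpha$.
\end{lem}

\begin{proof}
This operator defines the bundle $E_{\alpha/2}^2$, which has degree $2g-2$ and
is not isomorphic to $K$. By Serre duality its $H^1$ vanishes, and by the
Riemann--Roch theorem its $H^0$ has dimension $g-1>0$. So the operators are
surjective, and their kernels form a vector bundle of positive rank over the
ball $\|\alpha\|\le\rho$. This bundle is trivial, which gives $\sigma_\alpha$.
For $Q_\alpha$ take the right inverse with image $L^2$-orthogonal to the kernel.
\end{proof}

\subsection{Realization and persistence}

Every operator is the normal operator of a suitable almost complex structure.
This is standard (cf.\ \cite{GW,W}); we include the short proof.

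\begin{prop}\label{pr:real}
Let $J_0$ be compatible with a symplectic form $\omega$, and let $\CC$ be an
embedded $J_0$-holomorphic curve. Let $D_1$ be any real linear Cauchy--Riemann
operator on $E$. Then there is an $\omega$-compatible structure $J_1$, equal to
$J_0$ at the points of $\CC$, for which the normal operator is $D_1$. It can be
chosen arbitrarily $C^0$-close to $J_0$ and equal to $J_0$ outside a given
neighborhood of $\CC$.
\end{prop}

\begin{proof}
Use the metric $\omega(\cdot,J_0\cdot)$ to identify $E$ with $T\CC^\perp$. Let
$D_0$ be the normal operator of $J_0$. The difference $A=D_1-D_0$ has order
zero. For $\xi\in E_x$ let $Y_\xi$ be the symmetric endomorphism of $T_xM$ that
interchanges $T_x\CC$ and $E_x$ and satisfies $Y_\xi(jv)=2(A\xi)(v)$ for
$v\in T_x\CC$. It anticommutes with $J_0$, because $A\xi$ is a $(0,1)$-form.

Choose a field $Y$ of symmetric $J_0$-antilinear endomorphisms that vanishes on
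$\CC$ and has $\nabla_\xi Y=Y_\xi$ there. After a cut-off it is supported within
distance $\delta$ of $\CC$ and has size $O(\delta)$. Then $J_1=J_0\exp(-J_0Y)$
is a compatible structure, and $J_1=J_0+Y+O(|Y|^2)$. By (\ref{e:D}) its normal
operator is $D_0+A$.
\end{proof}

\begin{lem}\label{lem:pers}
Let $\CC$ be regular for $J_1$. Then every $J$ that is sufficiently
$C^\infty$-close to $J_1$ has a regular embedded curve $\CC_J$ close to $\CC$.
Its complex structure, normal bundle and normal operator depend continuously on
$J$. So do the numbers $\|b\|$ and $\theta(E)$.
\end{lem}

\begin{proof}
Apply the implicit function theorem to the elliptic equation for $J$-invariant
graphs, whose linearization $D$ is invertible. By elliptic regularity $\CC_J$
depends continuously on $J$ in the $C^\infty$-topology. The other claims follow
from (\ref{e:D}) and from the description of $\theta(E)$ by the holonomy.
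\end{proof}

\section{Multisections of the normal bundle}

In this section $D=\db+b$ is an arbitrary real linear Cauchy--Riemann operator
with smooth coefficients on a line bundle $E\to\CC$ of degree $g-1$.

\subsection{A vanishing condition}

Let $\eta$ be a smooth section of $K\otimes E^{-2}$, written as $h\,dz$ in a
holomorphic frame. Consider the inequality
\begin{equation}\label{e:pos}
2\op{Re}(h\beta)>|h_{\bar z}|.
\end{equation}
A holomorphic change of the coordinate or of the frame multiplies both sides by
the same positive function. So (\ref{e:pos}) makes sense on the whole curve.

\begin{prop}\label{pr:van}
If some section $\eta$ satisfies {\rm(\ref{e:pos})} everywhere, then $D$ is
super-rigid.
\end{prop}

\begin{proof}
Let $\vp:\Sigma\to\CC$ be a cover and $\vp^*D\,y=0$. Then $y^2\vp^*\eta$ is a
smooth scalar 1-form on $\Sigma$. Away from the branch points $z$ is a local
coordinate on $\Sigma$, and $y_{\bar z}=-\beta\bar y$. Hence
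$$
d(hy^2dz)=2i\,\bigl(h_{\bar z}y^2-2h\beta|y|^2\bigr)\,dA .
$$
By the Stokes formula the integral of this form over $\Sigma$ is zero. By
(\ref{e:pos}) the real part of the bracket is negative wherever $y\ne0$. Thus
$y=0$.
\end{proof}

\begin{rk}\rm
For a torus with $\bar\beta$ holomorphic and nonzero one can take $h=\bar\beta$.
This is the situation of \cite[\S3.4]{K}. The operators of \cite{LP} correspond
to holomorphic $\eta$, which forces $E^2\simeq K$.
\end{rk}

\subsection{Equation for the square of a solution}

Let $y$ be a local solution of $Dy=0$. Its square $s=y^2$ is a local section of
$E^2$, and it satisfies
\begin{equation}\label{e:s}
\db s+2b\,|s|=0,\qquad\text{i.e.\ locally}\quad s_{\bar z}+2\beta|s|=0 .
\end{equation}
Here $|s|=y\bar y$ is a section of $E\otimes\bar E$ and involves no metric.
Where $s\ne0$ the expression $b|s|/s$ is a scalar $(0,1)$-form, whose modulus
equals that of $b$.

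We shall use the Hodge decomposition of $(0,1)$-forms of class $L^p$:
\begin{equation}\label{e:H}
a=\db\phi+\alpha,\qquad \phi\in W^{1,p},\quad \textstyle\int\phi=0,\quad
\alpha\in\HH,\quad \|\alpha\|\le\|a\|.
\end{equation}

\begin{lem}\label{lem:root}
If equation {\rm(\ref{e:s})} has a nonzero solution $s\in W^{1,p}(E^2)$, then
$\ker\vp^*D\ne0$ for some cover $\vp$ of degree at most $2$.
\end{lem}

\begin{proof}
Put $a=2b|s|/s$ where $s\ne0$, and $a=0$ elsewhere. Then $a$ is bounded and
$\db s+as=0$. Decompose $a$ by (\ref{e:H}). The section $\sigma=e^\phi s$ is a
nonzero holomorphic section of $E_{\alpha/2}^2$.

Let $\Sigma$ be a component of the normalization of the curve $\{w^2=\sigma\}$
in the total space of $E_{\alpha/2}$, and let $\vp:\Sigma\to\CC$ be the
projection. The tautological section $\sqrt\sigma$ of $\vp^*E_{\alpha/2}$ is
holomorphic. So $y=e^{-\phi\circ\vp/2}\sqrt\sigma$ is of class $W^{1,p}$ and
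satisfies $\db y+\frac12(\vp^*a)y=0$. Since $y^2=\vp^*s$, we have
$\frac12(\vp^*a)y=(\vp^*b)\bar y$. Thus $\vp^*D\,y=0$, and $y$ is smooth by
elliptic regularity.
\end{proof}

Below we use the Schauder--Tychonoff theorem: a continuous self-map of a
nonempty compact convex subset of a locally convex space has a fixed point. Our
convex sets are metrizable, so continuity can be checked on sequences.

\begin{prop}\label{pr:ex}
If $\|b\|\le\theta(E)$, then equation {\rm(\ref{e:s})} has a nonzero solution of
class $W^{1,p}$.
\end{prop}

\begin{proof}
First let $\|b\|<\theta(E)$, and apply lemma~\ref{lem:RR} with $\rho=2\|b\|$.
Let ${\cal A}$ be the set of measurable $(0,1)$-forms $a$ with $|a|\le2|b|$
almost everywhere. It is convex and compact in the weak topology of $L^p$.

For $a\in{\cal A}$ the decomposition (\ref{e:H}) has $\|\alpha\|\le\rho$. So we
can put
$$
s_a=e^{-\phi}\sigma_\alpha,\qquad T(a)=2b\,|s_a|/s_a .
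$$
The section $s_a$ satisfies $\db s_a+as_a=0$ and has finitely many zeros. Hence
$T(a)$ is defined almost everywhere and belongs to ${\cal A}$.

Let $a_n\to a$ weakly. Then $\alpha_n\to\alpha$. Also $\phi_n\to\phi$ uniformly,
because the embedding $W^{1,p}\subset C^0$ is compact. Thus $s_{a_n}\to s_a$
uniformly, and $T(a_n)\to T(a)$ at every point where $s_a\ne0$. By dominated
convergence $T$ is continuous. So it has a fixed point $a$, and then $s_a$
solves (\ref{e:s}).

Now let $\|b\|=\theta(E)$. If this number is zero, then $b=0$ and
$E^2\simeq K$, and any nonzero holomorphic section will do. Otherwise take
solutions for the coefficients $(1-\frac1n)b$, normalized by $\sup|s_n|=1$ in
the fixed metric. They are bounded in $W^{1,p}$ by the elliptic estimate for
$\db$. A subsequence converges uniformly, and weakly in $W^{1,p}$, to a nonzero
solution of (\ref{e:s}).
\end{proof}

\subsection{The threshold}

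\begin{theorem}\label{th:threshold}
Let $E$ be a holomorphic line bundle of degree $g-1$ over a curve of genus
$g\ge2$.
\begin{enumerate}
\item If $\|b\|\le\theta(E)$, then the pull-back of $\db+b$ to some cover of
degree at most $2$ has nonzero kernel.
\item For every $c>\theta(E)$ there is a smooth $b$ with $\|b\|=c$ for which
{\rm(\ref{e:pos})} holds with some $\eta$.
\end{enumerate}
Thus the numbers $\|b\|$ of the super-rigid operators $\db+b$ fill exactly the
open ray $(\theta(E),\infty)$.
\end{theorem}

\begin{proof}
The first claim follows from proposition~\ref{pr:ex} and lemma~\ref{lem:root}.

For the second, choose $\alpha=\alpha_0\,d\bar z\in\HH$ with
$E_\alpha^2\simeq K$ and $\|\alpha\|=\theta(E)$. The bundle
$K\otimes E_\alpha^{-2}$ is holomorphically trivial. So $K\otimes E^{-2}$ has a
nowhere vanishing section $\eta=h\,dz$ with $h_{\bar z}=2\alpha_0h$. Take a
conformal metric $\kappa^2|dz|^2$ of area $c^2-\theta(E)^2$ and put
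$$
\beta=\sqrt{|\alpha_0|^2+\kappa^2}\;\,\bar h/|h| .
$$
This expression is multiplied by $\bar u/u$ under a change of frame by $u$, and
it transforms as the coefficient of a $(0,1)$-form under a change of coordinate.
So it defines a smooth $b$, and $\|b\|=c$. Finally
$$
2\op{Re}(h\beta)=2|h|\sqrt{|\alpha_0|^2+\kappa^2}>2|h||\alpha_0|=|h_{\bar z}| .
$$
The last assertion now follows from proposition~\ref{pr:van}.
\end{proof}

In particular a curve along which $\op{Im}N_J\subset T\CC$ is never super-rigid.
For most normal bundles the square of the threshold grows at least linearly with
the genus:

\begin{cor}
The bundles $E\in\op{Pic}^{g-1}(\CC)$ that admit a super-rigid operator with
$\|b\|\le c$ have normalized Haar measure at most $(4c^2/\pi)^g/g!$.
\end{cor}

\begin{proof}
The lattice $H^1(\CC;\Z)$ has covolume $1$ in the Hodge metric, because the
intersection form is unimodular. So the Picard variety has volume $\pi^{2g}$ in
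the metric $\|\cdot\|$. By theorem~\ref{th:threshold} the bundles in question
lie in $4^g$ balls of radius $c$, each of volume at most $\pi^gc^{2g}/g!$.
\end{proof}

\section{Curves in a neighborhood of a regular curve}

\subsection{Equation of graphs}

An element of $\ker\vp^*D$ is only an infinitesimal deformation. To obtain
actual curves we use a tubular neighborhood whose fibers are PH-disks, as in
\cite[\S1.4]{K}.

\begin{lem}\label{lem:tube}
A neighborhood of $\CC$ can be identified with a neighborhood of the zero
section of $E$ so that the fibers are holomorphically embedded. The graph of a
small local section $w$ is then pseudoholomorphic if and only if
\begin{equation}\label{e:gr}
Dw+\mu(w)\,\p w+r(w)=0 .
\end{equation}
Here $\p$ is the $(1,0)$-part of the Chern connection of $E$. The Beltrami
differential $\mu(w)=O(|w|)$ and the $E$-valued $(0,1)$-form $r(w)=O(|w|^2)$
depend smoothly on the point $w\in E$.
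\end{lem}

\begin{proof}
Choose a Hermitian metric on $M$ and identify $E$ with $T\CC^\perp$. For
$x\in\CC$ transfer $J$ to a small ball in $T_xM$ by the exponential map. After a
dilation it is close to the constant structure $J(x)$, uniformly in $x$. The
construction of Nijenhuis and Woolf \cite{NW}, which is the implicit function
theorem with the Cauchy--Green operator, deforms the unit disk of $E_x$ to a
holomorphically parametrized disk with the same 1-jet at the center. This
construction commutes with rotations of the disk and is smooth in parameters.
So the disks assemble to a fiberwise holomorphic map, whose differential along
the zero section is the identity. This is the required identification.

In local coordinates $(z,w)$ the fibers $z=\op{const}$ are holomorphic with
coordinate $w$. Hence the $(1,0)$-forms of $J$ have a basis
$dz-\mu\,d\bar z$, $dw+q\,d\bar z$, where $\mu=q=0$ for $w=0$. A graph is
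$J$-invariant exactly when the product of these forms vanishes on it, that is
when
$$
w_{\bar z}+\mu\,w_z+q=0 .
$$
The linearization at $w=0$ is $D$, so $q=\beta\bar w+O(|w|^2)$. Replacing $w_z$
by the covariant derivative changes $q$ by $O(|w|^2)$ and makes each term
globally defined.
\end{proof}

Substitute $tw$ for $w$, with $t>0$ small. Equation (\ref{e:gr}) becomes
\begin{equation}\label{e:grt}
Dw+t\,\mu_t(w)\,\p w+t\,r_t(w)=0,
\end{equation}
where $\mu_t(w)=t^{-1}\mu(tw)$ and $r_t(w)=t^{-2}r(tw)$. On any fixed disk
bundle $|w|\le R$ these coefficients are bounded in $C^1$ as $t\to0$.

We look for two-valued solutions $w=m\pm y$. Here $m$ is a section of $E$ and
$s=y^2$ is a section of $E^2$. For $F=\mu_t$ or $F=r_t$ put
$$
F^+=\frac{F(m+y)+F(m-y)}2,\qquad F^-=\frac{F(m+y)-F(m-y)}{2y}.
$$
These expressions do not depend on the sign of $y$, and they are bounded
uniformly in $t$. The second is defined and continuous where $s\ne0$. The first
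is Lipschitz in $m$ and in the base point, and $\frac12$-H\"older in $s$.

Take the half-sum of the two equations (\ref{e:grt}), and their difference
multiplied by $y$. Where $s\ne0$ we get the equivalent system
\begin{align}
Dm+t\bigl(\mu_t^+\,\p m+\tfrac12\mu_t^-\,\p s+r_t^+\bigr)&=0,\label{e:M}\\
\db s+t\mu_t^+\,\p s+
\bigl(2b\,|s|/s+2t\mu_t^-\,\p m+2t\,r_t^-\bigr)\,s&=0.\label{e:S}
\end{align}
For $t=0$ it reduces to $Dm=0$ and (\ref{e:s}).

\subsection{Double curves}

\begin{theorem}\label{th:double}
Let $\CC\subset(M^4,J)$ be a regular embedded curve of index zero and genus
$g\ge2$. Suppose that $\|b\|<\theta(E)$. Then for every small $t>0$ there is a
simple closed connected PH-curve $\CC_t$ in the class $2[\CC]$ that lies within
distance $O(t)$ of $\CC$.
\end{theorem}

\begin{proof}
We solve (\ref{e:M})--(\ref{e:S}) by the method of proposition~\ref{pr:ex}.

\bff1 {\em The convex set.} Choose $2\|b\|<\rho_1<\rho_2<2\theta(E)$, and apply
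lemma~\ref{lem:RR} with $\rho=\rho_2$. Put $\gamma=\frac12-\frac1p$, so that
$W^{1,p}\subset C^{2\gamma}$. Let $\KK$ be the set of triples $(a,\nu,m)$ formed
by a $(0,1)$-form, a Beltrami differential and a section of $E$, such that
$$
\|a\|\le\rho_1,\quad \|a\|_{L^p}\le2\|b\|_{L^p}+1,\quad
\|\nu\|_{C^\gamma}\le\ve,\quad \|m\|_{W^{1,p}}\le1 .
$$
The small number $\ve$ is chosen below, independently of $t$. We use the weak
topologies for $a$ and $m$, and the uniform topology for $\nu$. Then $\KK$ is
convex, compact and metrizable.

\bff2 {\em The linear problem.} By (\ref{e:H}) the map
$(\phi,\alpha)\mapsto\db\phi+\alpha$ is an isomorphism onto $L^p$. So for small
$\ve$ the equation
$$
\db\phi+\nu\,\p\phi+\alpha=a,\qquad \textstyle\int\phi=0,\quad \alpha\in\HH,
$$
has a unique solution, and $\phi$ is bounded in $W^{1,p}$ uniformly on $\KK$.
The form $\alpha$ is the harmonic part of $a-\nu\p\phi$. Hence
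$\|\alpha\|\le\rho_1+O(\ve)\le\rho_2$ when $\ve$ is small.

Decreasing $\ve$ once more, we can define
$$
\sigma=(1+Q_\alpha\,\nu\p)^{-1}\sigma_\alpha,\qquad s=e^{-\phi}\sigma .
$$
Then $\sigma\ne0$ and $(\db+\nu\p+\alpha)\sigma=0$. It follows that
\begin{equation}\label{e:lin}
\db s+\nu\,\p s+as=0 .
\end{equation}
In local isothermal coordinates $\zeta$ for the H\"older coefficient $\nu$, the
equation for $\sigma$ takes the form $\sigma_{\bar\zeta}=k\sigma$ with bounded
$k$. By the similarity principle $\sigma$ is locally the product of a
holomorphic function and a nowhere vanishing continuous one. So $s$ has finitely
many zeros.

The sections $s$ are bounded in $W^{1,p}$ uniformly on $\KK$. In particular
$|m\pm y|\le R$ for a constant $R$ independent of $t$. Along a convergent
sequence in $\KK$ the forms $\alpha$ converge, the functions $\phi$ converge
weakly in $W^{1,p}$, and the sections $\sigma$ converge in $W^{1,p}$. Therefore
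the sections $s$ converge uniformly, and weakly in $W^{1,p}$.

\bff3 {\em The fixed point.} Evaluate $\mu_t^\pm$ and $r_t^\pm$ on the pair
$(m,s)$, and define $T(a,\nu,m)=(a',\nu',m')$ by
\begin{align*}
a'&=2b\,|s|/s+2t\mu_t^-\,\p m+2t\,r_t^-,\\
\nu'&=t\mu_t^+,\\
m'&=-t\,D^{-1}\bigl(\mu_t^+\,\p m+\tfrac12\mu_t^-\,\p s+r_t^+\bigr).
\end{align*}
The form $a'$ differs from $2b|s|/s$ by $O(t)$ in $L^p$, and
$\|m'\|_{W^{1,p}}=O(t)$. Since $m$ and $s$ are bounded in $C^{2\gamma}$, we also
have $\|\nu'\|_{C^\gamma}=O(t)$. Thus $T$ maps $\KK$ to itself for small $t$.

Consider a convergent sequence in $\KK$. Along it $\mu_t^+$ and $r_t^+$ converge
uniformly. The coefficients $|s|/s$, $\mu_t^-$ and $r_t^-$ are bounded, and they
converge outside the finite zero set of the limiting $s$. The derivatives $\p m$
and $\p s$ converge weakly in $L^p$. The product of a bounded sequence that
converges almost everywhere and a weakly convergent sequence converges weakly.
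So $T$ is continuous, and it has a fixed point. By (\ref{e:lin}) the
corresponding pair $(m,s)$ solves (\ref{e:M})--(\ref{e:S}).

\bff4 {\em The curve.} Let $Z$ be the zero set of $s$. Over $\CC\setminus Z$ the
two local sections $m\pm\sqrt s$ are distinct $W^{1,p}$-solutions of
(\ref{e:grt}). They are smooth by elliptic regularity. So the graphs of
$t(m\pm\sqrt s)$ form an embedded $J$-invariant surface $S$, which covers
$\CC\setminus Z$ twice.

The covering is quasiconformal, with Beltrami coefficient $O(t)$. Hence each end
of $S$ is conformally a punctured disk, and its inclusion $u$ into $M$ extends
continuously to the puncture. The end has finite area. Indeed, the squared
distance $\psi$ from the limit point is strictly plurisubharmonic near that
point, so $\Delta(\psi\circ u)\ge c|du|^2$ with $c>0$. The bounded subharmonic
function $\psi\circ u$ extends subharmonically over the puncture, and so its
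Laplacian has locally finite mass. By removal of singularities
\cite[Theorem 4.1.2]{MS} a PH-map of a punctured disk with finite area and
relatively compact image in a tamed manifold extends smoothly; here $J$ is tamed
near the limit point. Thus the closure $\CC_t$ of $S$ is a closed PH-curve
without multiple components. It represents the class $2[\CC]$ and lies in the
disk bundle of radius $Rt$.

It remains to show that $S$ is connected. Otherwise the closure of each sheet
has intersection number one with every fiber. By positivity of intersections
\cite[Appendix E]{MS} it is smooth and transversal to the fibers. So it is the
graph of $tw$, where $w$ is a global smooth solution of (\ref{e:grt}) with
$|w|\le R$. Since $D$ is invertible and $|r_t(w)|\le\op{const}\cdot|w|$, we get
$\|w\|_{W^{1,p}}\le O(t)\,\|w\|_{W^{1,p}}$. For small $t$ both sheets then
coincide with $\CC$, which contradicts $s\not\equiv0$.
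\end{proof}

\subsection{Super-rigidity is not generic}

\begin{theorem}\label{th:main}
Let $(M^4,\omega)$ be a closed symplectic manifold with a compatible structure
$J_0$. Let $\CC$ be an embedded $J_0$-holomorphic curve of genus $g\ge2$ with
$\CC\cdot\CC=g-1$. Then there are compatible structures $J_-$ and $J_+$,
arbitrarily $C^0$-close to $J_0$ and equal to it outside a given neighborhood of
$\CC$, with the following property.

They have $C^\infty$-neighborhoods $\UU_-$ and $\UU_+$ in the space of all
almost complex structures, over which $\CC$ persists as a regular embedded curve
$\CC_J$ of index zero, and:
\begin{enumerate}
\item for every $J\in\UU_-$ the curve $\CC_J$ is not super-rigid, and each of
its neighborhoods contains a simple $J$-holomorphic curve in the class $2[\CC]$;
\item for every $J\in\UU_+$ the curve $\CC_J$ is super-rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
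The bundles with nonzero sections form a divisor in $\op{Pic}^{g-1}(\CC)$, and
the theta characteristics form a finite set. Choose a holomorphic structure
$\db$ on $E$ outside both sets. Then $\db$ is invertible and $\theta(E)>0$.
Proposition~\ref{pr:real} gives a structure $J_-$ with normal operator $\db$, so
that $b=0$. By lemma~\ref{lem:pers} the curve remains regular, and the
inequality $\|b\|<\theta(E)$ remains true, for all $J$ near $J_-$. Now apply
theorems~\ref{th:threshold} and~\ref{th:double}.

To construct $J_+$, realize in the same way an operator from the second part of
theorem~\ref{th:threshold}. It is injective and has index zero, so the curve is
regular and persists. Extend $\eta$ to a family of sections over the curves
$\CC_J$ that depends continuously on $J$ in the $C^1$-topology. The strict
inequality (\ref{e:pos}) then holds for all $J$ near $J_+$, and
proposition~\ref{pr:van} applies.
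\end{proof}

\begin{cor}
For every $g\ge2$ there is a closed K\"ahler surface on which the structures $J$
whose simple curves of index zero and genus $g$ are all super-rigid do not form
a dense set. This holds both among tame and among compatible structures. In
particular they do not form a residual set.
\end{cor}

\begin{proof}
Take a holomorphic line bundle $E$ of degree $g-1$ over a curve of genus $g$.
Apply theorem~\ref{th:main} to the zero section in the projective completion of
$E$. The set $\UU_-$ meets both spaces of structures in nonempty open sets, and
both are Baire spaces.
\end{proof}

\subsection{Examples and remarks}

\bff1 In the ruled surface just considered, suppose that $H^0(E)=0$ and
$E^2\not\simeq K$. Then the integrable structure itself can serve as $J_-$. For
this structure the curves $\CC_t$ are the spectral curves $w^2=t^2s$ with
$s\in H^0(E^2)$. Theorem~\ref{th:double} says that no small almost complex
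perturbation removes such curves from any neighborhood of $\CC_J$.

\bff2 There are simply connected examples. Blow up 14 points $x_i$ of a smooth
quartic in ${\mathbb C}P^2$. Its proper transform has genus 3 and normal bundle
$E={\cal O}(4)\otimes{\cal O}(-\sum x_i)$ of degree 2. Every bundle of degree 2
is obtained from some effective divisor $\sum x_i$. So for general points we
have $H^0(E)=0$ and $E^2\not\simeq K$. Then super-rigidity fails for all almost
complex structures near the complex structure of this rational surface.

\bff3 The hypothesis $g\ge2$ enters only through the dimension $g-1$ of the
kernel in lemma~\ref{lem:RR}. For tori this dimension is zero, in agreement with
the positive result of \cite{W}.

\bff4 Theorem~\ref{th:main} concerns one curve at a time. A closed 4-manifold
can contain infinitely many curves of index zero and genus at least two, and we
do not know whether they can all be super-rigid for one smooth $J$.

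\medskip
{\bf Question:} Is there a closed symplectic 4-manifold on which every tame
almost complex structure has a simple curve of index zero that is not
super-rigid?

\end{document}
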